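\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\sys}[1]{\mathsf{#1}}
\newcommand{\IL}{\sys{IL}}
\newcommand{\ILMz}{\sys{ILM_0}}
\newcommand{\ILWs}{\sys{ILW^{*}}}
\newcommand{\ILR}{\sys{ILR}}
\newcommand{\CW}{\sys{CW}}
\newcommand{\CM}{\sys{CM}}
\newcommand{\imp}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\cones}{\mathcal{C}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\coNEXP}{\textsc{coNExpTime}}

\begin{document}
\title{New calculi for the interpretability logics $\ILMz$ and $\ILWs$:
strong termination, complexity and finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{New calculi for $\ILMz$ and $\ILWs$}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of two interpretability logics for which Mikec, Pakhomov and Vukovi\'c raised the question: $\ILWs$ is \PSPACE-complete, whereas its sublogic $\ILMz$ is \coNEXP-complete.
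The upper bounds come from refutation calculi with strongly terminating backward search, whose treatment of the diagonal formula resembles one designed for intuitionistic Strong L\"ob logic.
We also show that $\ILWs$ is complete for its finite Veltman frames and that $\ILMz$ is not.

\keywords{Interpretability logic, Backward proof search, Computational complexity, Finite model property, Proof theory.}
\end{abstract}

\section{Introduction}

Interpretability logics add to the provability logic $\sys{GL}$ a binary modality, where $A\rhd B$ reads ``$T+A$ interprets $T+B$''. The valid principles depend on the theory $T$. Over the base logic $\IL$, Peano Arithmetic gives the logic $\sys{ILM}$~\cite{Ber90,Sha88}, and sufficiently strong finitely axiomatised theories give $\sys{ILP}$~\cite{Vis90}. The following principles hold in all reasonable arithmetical theories~\cite{Vis91,GorJoo11}.
\[
\begin{array}{l@{\qquad}l}
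\sys{M_0} & A\rhd B\imp(\Diamond A\land\Box C)\rhd(B\land\Box C)\\
\sys{W} & A\rhd B\imp A\rhd(B\land\Box\neg A)\\
\sys{R} & A\rhd B\imp\neg(A\rhd\neg C)\rhd(B\land\Box C)
\end{array}
\]
We study $\ILMz=\IL+\sys{M_0}$ and $\ILWs=\IL+\sys{M_0}+\sys{W}$. The latter was at one time conjectured to be the logic common to all reasonable theories (see~\cite{Vis98,JooVis00}).

Goris and Joosten~\cite{GorJoo08} proved both logics complete for their Veltman frames, using models that may be infinite. Decidability came later, from finite models in Verbrugge's generalised semantics~\cite{PerVuk16,MikPerVuk17}. Mikec, Pakhomov and Vukovi\'c~\cite{MikPakVuk19} showed that $\IL$ is \PSPACE-complete, and asked whether this extends to other decidable logics, among them $\ILMz$ and $\ILWs$. Mikec~\cite{Mik23} gave a positive answer for $\sys{ILW}$ and $\sys{ILP}$. To our knowledge, the complexity of $\ILMz$ and of $\ILWs$ has remained open, as has their finite model property for ordinary Veltman frames (see~\cite{MikVuk20,Overview} for the background).

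On the proof-theoretic side, there are cut-free calculi for $\IL$~\cite{Sas02,HorSieStu25}. The labelled tableaux of Hakoniemi and Joosten~\cite{HakJoo16} cover the frame condition of $\sys{M_0}$, but need not terminate. The difficulty is that a formula $A\rhd B$ stays in force at all later modal successors, and $\sys{M_0}$ keeps creating new ones.

Shillito, van der Giessen, Gor\'e and Iemhoff~\cite{ShiGieGorIem23} removed a similar source of loops from intuitionistic Strong L\"ob logic with the rules below.
\[
\frac{\Pi,\Gamma,\Box A\Ra A}{\Pi,\Box\Gamma\Ra\Box A}
\qquad\qquad
\frac{\Pi,\Gamma,B,\Box A\Ra A\qquad\Pi,\Box\Gamma,B\Ra C}{\Pi,\Box\Gamma,\Box A\imp B\Ra C}
\]
Persistence carries the context across a modal jump. The diagonal formula $\Box A$ appears in the \emph{left} rule as well as the right one, and there it makes a copy of the principal formula unnecessary. A measure that ignores the inert part of a sequent then decreases in every rule, and serves as an induction parameter in the main proof.

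Here, we follow them in using a termination measure as an induction parameter, and our rules for $\rhd$ resemble theirs. The principle $\sys{M_0}$ provides persistence, and $\sys{W}$ provides a diagonal formula for the left rule. Without $\sys{W}$, the left steps that produce no diagonal formula can be arranged along a single line. We use refutation calculi, in the sense of~\cite{PinDyc95}, so a derivation certifies consistency.

We obtain three results.
First, $\ILWs$ is \PSPACE-complete.
Second, $\ILMz$ is \coNEXP-complete, so the answer to the question of~\cite{MikPakVuk19} is negative for this logic unless $\PSPACE=\NEXP$. The lower bound holds for every logic between $\ILMz$ and $\ILR=\IL+\sys{R}$.
Third, $\ILWs$ has Veltman countermodels of exponential size, while $\ILMz$ is incomplete for its finite Veltman frames.

Section~\ref{sec:prelim} presents the logics and the calculi. Section~\ref{sec:term} proves termination, and Section~\ref{sec:adequacy} shows that the calculi capture the logics. Section~\ref{sec:complexity} contains the complexity results, and Section~\ref{sec:fmp} the failure of the finite model property.

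\section{Preliminaries}\label{sec:prelim}

We go through the syntax, the axioms, two semantics, and finally our calculi.

\subsection{Syntax}

Formulae are given by $A::=p\mid\bot\mid A\imp A\mid A\rhd A$. The other Boolean connectives are abbreviations, as are $\Box A:=\neg A\rhd\bot$ and $\Diamond A:=\neg(A\rhd\bot)$. The modality $\rhd$ binds more weakly than $\land,\lor$ and more strongly than $\imp$. Throughout, $\varphi$ is a fixed formula, $F$ consists of $\bot$ and the subformulae of $\varphi$, and $n=|F|$.

\subsection{Axiomatic systems}

The logic $\IL$ has the rules of modus ponens and necessitation. Its axioms are all instances of the axioms of $\sys{GL}$ and of the following schemes.
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
\sys{J1} & \Box(A\imp B)\imp A\rhd B & \sys{J4} & A\rhd B\imp(\Diamond A\imp\Diamond B)\\
\sys{J2} & (A\rhd B)\land(B\rhd C)\imp A\rhd C & \sys{J5} & \Diamond A\rhd A\\
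\sys{J3} & (A\rhd C)\land(B\rhd C)\imp A\lor B\rhd C & &
\end{array}
\]
We use the standard theorems $A\rhd A\land\Box\neg A$ and $\Box\neg A\leftrightarrow A\rhd\bot$ of $\IL$~\cite{JonVel90}. A formula is \emph{$L$-consistent} if its negation is not a theorem of the logic $L$.

\subsection{Semantics}

For a relation $R$, we write $R[x]$ for the set of successors of $x$, and $R[X]$ for $\bigcup_{x\in X}R[x]$. An \emph{$A$-world} is a world forcing $A$.

\begin{definition}
A \emph{Veltman frame} consists of a transitive, conversely well-founded relation $R$ on a set of worlds and, for each world $w$, a preorder $S_w$ on $R[w]$ such that $wRxRy$ implies $xS_wy$. Given a valuation, $w\Vdash A\rhd B$ iff every $A$-world $x\in R[w]$ has an $S_w$-successor forcing $B$.
\end{definition}

Every Veltman frame validates $\IL$. It validates $\sys{M_0}$ iff
\begin{equation}\label{eq:m0}
wRxRyS_wy'\quad\text{implies}\quad R[y']\subseteq R[x],
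\end{equation}
and it validates $\sys{W}$ iff there is no infinite sequence $x_0Ry_0S_wx_1Ry_1S_w\cdots$ with $w$ fixed~\cite{Vis98,GorJoo08}. As finite Veltman frames will not suffice for $\ILMz$, we also use a neighbourhood-style variant of Verbrugge's semantics~\cite{Overview}.

\begin{definition}
A \emph{cone model} consists of a transitive, irreflexive relation $R$ on a finite set of worlds, a valuation and, for each world $w$, a family $\cones_w$ of \emph{cones}. We require that $R[w]\in\cones_w$, and that $R[X]\subseteq X\subseteq R[w]$ for all $X\in\cones_w$. We put $w\Vdash A\rhd B$ iff every cone of $w$ containing an $A$-world contains a $B$-world.
\end{definition}

Thus $\Box$ and $\Diamond$ have their usual meaning with respect to $R$. We consider two conditions, each quantified over all $w$, all $X\in\cones_w$ and all $x\in X$.
\begin{description}
\item[(CM$_0$)] Some $X'\in\cones_w$ satisfies $R[x]\subseteq X'\subseteq X$ and $R[X']\subseteq R[x]$.
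\item[(CR)] For each $Y\in\cones_x$, some $X'\in\cones_w$ satisfies $Y\subseteq X'\subseteq X$ and $R[X']\subseteq Y$.
\end{description}

\begin{lemma}\label{lem:conesound}
The theorems of $\ILMz$ hold in all cone models with \emph{(CM$_0$)}, and those of $\ILR$ hold in all cone models with \emph{(CR)}.
\end{lemma}
\begin{proof}
The axioms of $\sys{GL}$, the rules and $\sys{J1}$--$\sys{J3}$ are immediate. Axiom $\sys{J4}$ holds as $R[w]$ is a cone, and $\sys{J5}$ as cones are closed under $R$. For $\sys{R}$, let $w\Vdash A\rhd B$ and let $x\in X\in\cones_w$ force $\neg(A\rhd\neg C)$. Some $Y\in\cones_x$ contains an $A$-world and consists of $C$-worlds. The cone $X'$ given by (CR) then contains a $B$-world, which lies in $X$ and forces $\Box C$. For $\sys{M_0}$, argue likewise with $Y=R[x]$.\qed
\end{proof}

\subsection{The calculi}

A \emph{type} is a pair $t=(t^+,t^\Diamond)$ of subsets of $F$ such that $\bot\notin t^+$ and, for $A\imp B\in F$, we have $A\imp B\in t^+$ iff $A\notin t^+$ or $B\in t^+$. It describes a world at which the formulae in $t^+$ are true and those in the \emph{horizon} $t^\Diamond$ are possible. There are at most $4^n$ types. For a set $Z$ of types, let $Z^+=\bigcup_{s\in Z}s^+$. A set $\Psi\subseteq F$ is \emph{$t$-closed} if $A\in\Psi$ and $A\rhd B\in t^+$ imply $B\in\Psi$. A \emph{$t$-batch} is a set $Z$ of types such that $Z^+$ is $t$-closed.

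\begin{definition}[Sequent]
A \emph{record} is a pair of a set of types, its \emph{owners}, and a subset of $F$. A \emph{sequent} $\sq{c;j;K}$ consists of a list of records $c=(K_1,\Psi_1)\cdots(K_k,\Psi_k)$, a \emph{pointer} $0\leq j\leq k$, and a non-empty set $K$ of types with a common horizon $\Phi$, called the horizon of the sequent. We require
\[
\Psi_1\supseteq\dots\supseteq\Psi_k\supseteq\Phi,\qquad\text{and}\qquad K^+\subseteq\Psi_j\ \text{ if }j\geq1.
\]
A sequent with $j\geq1$ may carry a star. We write $c^+$ for the list $c\,(K,\Phi)$.
\end{definition}

The records stand for nested cones of earlier worlds. The types in $K$ stand for worlds that lie in the $j$-th cone and share one set of successors, which is included in the last cone.

Fix a sequent as above, and call a type \emph{lower} if its horizon is a proper subset of $\Phi$. The rules use two kinds of families of premises.

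\medskip\noindent\textbf{The family $\sys{Right}$.} For each $t\in K$, choose the following $t$-batches of lower types: one batch $Z$ with $Z^+=\Phi$, and for each $C\rhd D\in F\setminus t^+$ one batch $Z$ with $C\in Z^+\subseteq\Phi$ and $D\notin Z^+$. Each member $s$ of each such $Z$ gives a premise $\sq{c';|c'|;\{s\}}$, where $c'=c\,(\{t\},Z^+)$ if $K=\{t\}$, and $c'=c^+(\{t\},Z^+)$ otherwise.

\medskip\noindent\textbf{The family $\sys{Left}_i$, for $1\leq i\leq j$.} For each owner $u\in K_i$, choose a $u$-batch $Z$ with $\Phi\subseteq Z^+$, each of whose members is lower or belongs to $K$. Each lower member $s$ gives a premise $\sq{c^+;i;\{s\}}$.

\begin{figure}[t]
\[
\text{(Step)}\ \frac{\sys{Right}\qquad\sys{Left}_1\quad\cdots\quad\sys{Left}_j}{\sq{c;j;\{t\}}}
\]
\[
\text{(Enter)}\ \frac{\sys{Right}\qquad\sq{c^+;j;K'}^\star}{\sq{c;j;\{t\}}}
\qquad
\text{(Sweep)}\ \frac{\sys{Right}\qquad\sys{Left}_j\qquad\sq{c^+;j-1;K'}^\star}{\sq{c;j;K}^\star}
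\]
\caption{The calculus $\CW$ has the rule (Step), in which all members of all batches must be lower. The calculus $\CM$ has the rules (Enter) and (Sweep). A starred premise has the same horizon as the conclusion, and is omitted if its pointer would be $0$.}
\label{fig:calc}
\end{figure}

\medskip
The calculi $\CW$ and $\CM$ are given in Figure~\ref{fig:calc}. All premises must be sequents in the above sense. A \emph{derivation} is a finite tree in which every node, leaves included, is the conclusion of a rule instance whose premises are its children. Different batches give different children. A \emph{derivation for $\varphi$} has a root $\sq{\varepsilon;0;\{t\}}$ with $\varphi\in t^+$, where $\varepsilon$ is the empty list.

Batches are related to the pairs of sets guessed by the algorithm of~\cite{MikPakVuk19}. A right batch describes a cone of the current world. A left batch describes the cone $X'$ that (CM$_0$) demands from an earlier world. A lower type carries a new diagonal formula: it forces $\Box\neg A$ for some $A\in\Phi$. In right batches this can be arranged by L\"ob's axiom, and in left batches by $\sys{W}$. Without $\sys{W}$, some witnesses keep the horizon. The rule (Sweep) collects them in one set $K$ per record, visiting the records from right to left.

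\begin{theorem}\label{thm:adequacy}
The formula $\varphi$ is $\ILWs$-consistent iff there is a derivation for $\varphi$ in $\CW$. It is $\ILMz$-consistent iff there is a derivation for $\varphi$ in $\CM$.
\end{theorem}

The proof is in Section~\ref{sec:adequacy}. It relies on the measure that we introduce next.

\section{Naive backward search terminates}\label{sec:term}

The list of records grows in every rule, so the measure ignores it. For a sequent $S$ with horizon $\Phi$ and pointer $j$, let $\Theta(S)=(|\Phi|,j)$ if $S$ is starred, and $\Theta(S)=(|\Phi|,j+1)$ otherwise. We order pairs lexicographically.

\begin{lemma}\label{lem:measure}
In every rule instance, $\Theta$ is smaller at each premise than at the conclusion. Hence every backward search strategy terminates.
\end{lemma}
\begin{proof}
A premise coming from a batch has a smaller horizon. A starred premise has the same horizon, and its second component is smaller by one.\qed
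\end{proof}

Call a derivation \emph{small} if each of its batches has at most $n^2$ members.

\begin{lemma}\label{lem:size}
A small derivation for $\varphi$ in $\CW$ has height at most $n+1$, rule instances of size polynomial in $n$, and $n^{O(n)}$ nodes. Every derivation for $\varphi$ in $\CM$ has size $2^{O(n^2)}$.
\end{lemma}
\begin{proof}
In $\CW$, each step shrinks the horizon and appends one record with one owner. So lists have length at most $n$, and a rule instance has $O(n)$ batches.

In $\CM$, a rule instance has $2^{O(n)}$ premises, at most one of them starred. Group each unstarred node with the line of starred nodes that follows it. If the unstarred node has $k$ records, the group has at most $k+1$ nodes, and the premises leaving the group have at most $2k+2$ records. These premises have smaller horizons, so a branch meets at most $n+1$ groups. Hence lists have length $2^{O(n)}$, each group has $2^{O(n)}$ nodes and successor groups, and the total size is $2^{O(n^2)}$.\qed
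\end{proof}

\section{The calculi capture the logics}\label{sec:adequacy}

Let $L$ be $\ILWs$ or $\ILMz$. In this section $\Gamma$ and $\Delta$ range over maximal $L$-consistent sets.

\subsection{Ideals}

A \emph{$\Gamma$-ideal} is a set $I$ of formulae that contains $\bot$, is closed under $\lor$, and contains $A$ whenever $A\rhd B\in\Gamma$ and $B\in I$. By necessitation and $\sys{J1}$, it contains every formula that provably implies one of its members. We say that $\Delta$ \emph{avoids} $I$ if $\Delta\cap I=\emptyset$.

For each $D$, the set $\{A:A\rhd D\in\Gamma\}$ is a $\Gamma$-ideal containing $D$. For $D=\bot$ we obtain the least $\Gamma$-ideal, written $O(\Gamma)$. The \emph{type of $\Gamma$} is $(\Gamma\cap F,\,F\setminus O(\Gamma))$. If $\Gamma$ has type $u$ and $I$ is a $\Gamma$-ideal, then $F\setminus I$ is $u$-closed.

The next lemma restates, in terms of ideals, known facts about critical successors~\cite{JonVel90} and assuring labels~\cite{GorBilJooMik22}. We include the proof.

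\begin{lemma}\label{lem:ideals}
Let $I$ be a $\Gamma$-ideal.
\begin{enumerate}
\item[(a)] If $A\notin I$, then some $\Delta$ avoids $I$ and contains $A$ and $\Box\neg A$.
\item[(b)] If $\Delta$ avoids $I$, then $I\subseteq O(\Delta)$.
\item[(c)] If $\Delta$ avoids $I$, there is a $\Gamma$-ideal $J$ with $I\subseteq J\subseteq O(\Delta)$ such that $O(\Delta)\subseteq O(\Delta')$ for every $\Delta'$ avoiding $J$.
\item[(d)] If $L=\ILWs$ and $A\notin I$, there is a $\Gamma$-ideal $J\supseteq I$ with $A\notin J$ and $\Diamond A\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $A\rhd A\land\Box\neg A\in\Gamma$, we have $A\land\Box\neg A\notin I$. So this formula is consistent with $\{\neg E:E\in I\}$.

(b) If $E\in I$, then $\Diamond E\in I$ by $\sys{J5}$. So $\Diamond E\notin\Delta$, that is, $E\in O(\Delta)$.

(c) Let $J$ consist of all $A$ such that $A\rhd E\lor\Diamond C\in\Gamma$ for some $E\in I$ and $C\in O(\Delta)$. This is a $\Gamma$-ideal, as $I$ and $O(\Delta)$ are closed under $\lor$. It includes $I$ and contains $\Diamond C$ for all $C\in O(\Delta)$, which gives the claim about $\Delta'$. Now let $A\in J$, witnessed by $E$ and $C$. By $\sys{M_0}$ we get $\Diamond A\land\Box\neg C\rhd E\in\Gamma$. So $\Diamond A\land\Box\neg C$ is in $I$, hence not in $\Delta$. Since $\Box\neg C\in\Delta$, we obtain $A\in O(\Delta)$.

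(d) Let $J$ consist of all $B$ such that $B\rhd E\lor\Diamond A\in\Gamma$ for some $E\in I$. This is a $\Gamma$-ideal including $I\cup\{\Diamond A\}$. If $A\in J$, then $\sys{W}$ gives $A\rhd(E\lor\Diamond A)\land\Box\neg A\in\Gamma$. Then $A\rhd E\in\Gamma$ and $A\in I$, a contradiction.\qed
\end{proof}

\subsection{Consistent formulae have derivations}

A \emph{realisation} of a sequent $\sq{c;j;K}$ with horizon $\Phi$ is a chain of sets of formulae $\emptyset=I_0\subseteq I_1\subseteq\dots\subseteq I_k\subseteq O$ such that:
\begin{enumerate}
\item[(i)] for $1\leq i\leq k$ we have $\Psi_i=F\setminus I_i$, and for each $u\in K_i$ the set $I_i$ is a $\Gamma$-ideal for some $\Gamma$ of type $u$;
\item[(ii)] each $t\in K$ is the type of some $\Delta_t$ that avoids $I_j$ and has $O(\Delta_t)=O$;
\item[(iii)] if the sequent is starred, then every $\Delta$ that avoids $I_j$, has horizon $\Phi$ and satisfies $O\subseteq O(\Delta)$ has its type in $K$.
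\end{enumerate}
Note that (i) and (ii) imply $\Phi=F\setminus O$ and the inclusions required of a sequent. Also, setting $I_{k+1}=O$ gives (i) for the list $c^+$.

\begin{lemma}\label{lem:complete}
If $L=\ILMz$, every realisable sequent $\sq{c;j;\{t\}}$ or $\sq{c;j;K}^\star$ is derivable in $\CM$. If $L=\ILWs$, every realisable sequent $\sq{c;j;\{t\}}$ has a small derivation in $\CW$.
\end{lemma}
\begin{proof}
We use induction on $\Theta$. By Lemma~\ref{lem:measure}, it suffices to find an instance of the applicable rule all of whose premises are realisable. For a $\Gamma$-ideal $I$, \emph{sampling $I$} means choosing, for each $B\in F\setminus I$, a set $\Delta_B$ as in Lemma~\ref{lem:ideals}(a). The types of these sets form a batch $Z$ for the type of $\Gamma$, with $Z^+=F\setminus I$ and $|Z|\leq n$.

\smallskip\noindent\textbf{(I) The family $\sys{Right}$.} Let $t\in K$. For the first batch, sample $I=O$. For $C\rhd D\in F\setminus t^+$, sample $I=\{A:A\rhd D\in\Delta_t\}$, which contains $D$ and not $C$. In both cases $O\subseteq I\subseteq O(\Delta_B)$ by Lemma~\ref{lem:ideals}(b), and $B\in O(\Delta_B)\setminus O$. So the type of $\Delta_B$ is lower. Its premise is realised by using $O$ for the record $(K,\Phi)$ if that is present, $I$ for the record $(\{t\},Z^+)$, and $O(\Delta_B)$ as the last set.

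\smallskip\noindent\textbf{(II) The family $\sys{Left}_i$.} Let $u\in K_i$, with $\Gamma$ as in (i), and pick any $t\in K$. The set $\Delta_t$ avoids $I_i$, as $i\leq j$. Lemma~\ref{lem:ideals}(c) gives a $\Gamma$-ideal $J$ with $I_i\subseteq J\subseteq O$ such that $O\subseteq O(\Delta)$ for every $\Delta$ avoiding $J$.

For (Sweep), where $i=j$, sample $J$. Then $Z^+=F\setminus J\supseteq\Phi$. Each chosen set has its horizon included in $\Phi$. So its type is lower, or it is in $K$ by (iii).

For (Step), take any $A\in\Phi$. As $A\notin J$, Lemma~\ref{lem:ideals}(d) gives a $\Gamma$-ideal $J_A\supseteq J$ with $A\notin J_A$ and $\Diamond A\in J_A$. Sample each $J_A$, and let $Z$ be the union of the results. This is a $u$-batch with $\Phi\subseteq Z^+$ and $|Z|\leq n^2$. A set chosen for $J_A$ has its horizon included in $\Phi\setminus\{A\}$, so its type is lower.

In both cases, the premise given by a chosen set $\Delta$ of lower type is realised by $I_1,\dots,I_k,O,O(\Delta)$.

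\smallskip\noindent\textbf{(III) The starred premise.} Let $i\in\{j,j-1\}$ be its pointer. Call $\Delta$ a \emph{candidate} if it avoids $I_i$, has horizon $\Phi$ and satisfies $O\subseteq O(\Delta)$. Each $\Delta_t$ is a candidate. Consider a non-empty chain of sets $O(\Delta)$ of candidates, with union $O'$. The set
\[
\{\neg E:E\in I_i\}\cup\{\Diamond A:A\in\Phi\}\cup\{A\rhd\bot:A\in O'\}
\]
is consistent, since each finite subset lies in a candidate. Any maximal consistent extension of it is a candidate $\Delta$ with $O'\subseteq O(\Delta)$. By Zorn's lemma, some candidate $\Delta^\star$ has $O(\Delta^\star)$ maximal. Let $K'$ be the set of types of the candidates $\Delta$ with $O(\Delta)=O(\Delta^\star)$. Then $I_1,\dots,I_k,O,O(\Delta^\star)$ realises $\sq{c^+;i;K'}^\star$, where (iii) holds by maximality.\qed
\end{proof}

\subsection{Derivations yield models}

\begin{lemma}\label{lem:model}
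A derivation for $\varphi$ in $\CM$ or $\CW$ yields a cone model with \emph{(CM$_0$)} in which $\varphi$ holds at some world. A derivation in $\CW$ also yields a Veltman model of $\varphi$, with one world per node, whose frame validates $\ILWs$.
\end{lemma}
\begin{proof}
Write $\nu\leq\mu$ if the node $\nu$ lies on the path from the root to $\mu$. Let $\sq{c_\nu;j_\nu;K_\nu}$ be the sequent at $\nu$, with $k_\nu$ records and horizon $\Phi_\nu$. If $\nu<\mu$, then $c_\nu$ is a proper prefix of $c_\mu$.

\smallskip\noindent\textbf{Worlds.} The worlds are the pairs $(\nu,t)$ with $t\in K_\nu$. Such a world has pointer $j_\nu$ and forces the variables in $t^+$. For a set $X$ of worlds, $X^+$ is the union of the sets $t^+$ over its members. Put
\[
(\nu,t)\,R\,(\mu,s)\quad\text{iff}\quad\nu<\mu\text{ and }j_\mu>k_\nu.
\]
All worlds at $\nu$ have the same successors, and we write $R[\nu]$ for this set. If $\nu\leq\mu$, then $R[\mu]\subseteq R[\nu]$. So $R$ is transitive, and it is clearly irreflexive. Moreover $R[\nu]^+\subseteq\Phi_\nu$. Indeed, for $(\mu,s)\in R[\nu]$, the set $s^+$ is included in the second component of record $k_\nu+1$ of $c_\mu$, which is a subset of $\Phi_\nu$.

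\smallskip\noindent\textbf{Left batches.} Let $1\leq i\leq j_\mu$, and let $u$ own the $i$-th record of $c_\mu$. In $\CW$, consider the batch for $u$ in $\sys{Left}_i$ at $\mu$. In $\CM$, follow the starred premises from $\mu$ to the starred node with pointer $i$, which may be $\mu$ itself, and consider the batch for $u$ there. Each member of the batch gives a world, at a premise if the member is lower and at the conclusion otherwise. Call this set of worlds $G(\mu,i,u)$. Its worlds have pointer $i$ and lie at nodes $\geq\mu$. The set $G(\mu,i,u)^+$ is $u$-closed and includes $\Phi_\mu$. Define
\[
U(\mu,i,u)=R[\mu]\cup\bigcup\{G(\mu',i,u):\mu'\geq\mu,\ j_{\mu'}\geq i\}.
\]
The set $U=U(\mu,i,u)$ has the following properties.
\begin{enumerate}
\item[(U1)] Its worlds have pointers $\geq i$ and lie at nodes $\geq\mu$. So $R[U]\subseteq R[\mu]\subseteq U$.
\item[(U2)] $U^+$ is $u$-closed. It is a union of $u$-closed sets, as $R[\mu]^+\subseteq G(\mu,i,u)^+$.
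\item[(U3)] If $\mu'\geq\mu$ and $j_{\mu'}\geq i$, then $U(\mu',i,u)\subseteq U$.
\end{enumerate}

\noindent\textbf{Cones.} The world $w=(\nu,t)$ has three kinds of cones.
\begin{enumerate}
\item The set $R[\nu]$.
\item For each right batch $Z$ of $t$ at $\nu$, with its record $(\{t\},Z^+)$ in position $i_Z$: the set $V_Z$ of worlds $(\mu,s)$ such that $j_\mu\geq i_Z$ and $\mu\geq\mu_0$ for some premise $\mu_0$ given by $Z$.
\item The sets $U(\mu,i,t)$ such that $\mu>\nu$, $i\leq j_\mu$, and the $i$-th record of $c_\mu$ was appended by the rule at $\nu$ and is owned by $t$.
\end{enumerate}
These are $R$-closed subsets of $R[w]$. For each of them, $X^+$ is $t$-closed: we have $R[\nu]^+=\Phi_\nu$ by the first right batch of $t$, we have $V_Z^+=Z^+$ by the inclusions required of sequents, and (U2) covers the third kind.

To check (CM$_0$), let $x=(\mu,s)$ lie in a cone $X$ of $w$, and take $X'=U(\mu,i,t)$ with $i$ as follows. For the first kind, $i=k_\nu+1$. This record is owned by $t$, since it is $(K_\nu,\Phi_\nu)$ or else $K_\nu=\{t\}$. For the second kind, $i=i_Z$. For the third kind, keep the same $i$. In each case (U1) and (U3) give $R[x]\subseteq X'\subseteq X$ and $R[X']\subseteq R[x]$.

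\smallskip\noindent\textbf{Truth.} By induction on $A\in F$, the world $(\nu,t)$ forces $A$ iff $A\in t^+$. The Boolean cases hold by the definition of types. If $A\rhd B\in t^+$, use that $X^+$ is $t$-closed for every cone $X$. If $C\rhd D\in F\setminus t^+$, the cone $V_Z$ of the corresponding right batch contains a $C$-world and no $D$-world. So the root forces $\varphi$.

\smallskip\noindent\textbf{The Veltman model.} In $\CW$, each node carries one world and each premise has one new record. So the cones of the third kind are the sets $U_x=U(\mu,k_\nu+1,t)$ for $x=(\mu,s)\in R[w]$. Two of these are nested if their nodes are comparable, and disjoint otherwise. The sets $V_Z$ are pairwise disjoint, and each $U_x$ is included in $V_Z$ or disjoint from it. Hence each $y\in R[w]$ lies in a least cone of $w$. Let $yS_wy'$ iff $y'$ belongs to that cone. This defines a Veltman frame with the same forcing relation.

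Suppose $wRxRyS_wy'$. Then $y\in U_x$, so $y'\in U_x$. This gives~\eqref{eq:m0} by (U1). Since all batch members in (Step) are lower, the node of $y'$ is strictly greater than that of $x$. The tree is finite, so the frame condition of $\sys{W}$ holds too.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:adequacy}]
If $\varphi$ is consistent, it lies in some $\Delta$, of type $t$ say. Then $O(\Delta)$ realises $\sq{\varepsilon;0;\{t\}}$, and Lemma~\ref{lem:complete} applies. The converse follows from Lemma~\ref{lem:model} and the soundness of the two semantics.\qed
\end{proof}

\section{Complexity of $\ILWs$ and $\ILMz$}\label{sec:complexity}

\subsection{Upper bounds}

\begin{theorem}\label{thm:w}
$\ILWs$ is \PSPACE-complete. Every $\ILWs$-consistent formula holds in a model with $n^{O(n)}$ worlds on a Veltman frame validating $\ILWs$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:complete} and~\ref{lem:model}, $\varphi$ is consistent iff there is a small derivation for it. An alternating machine guesses the root, then repeatedly guesses a rule instance and universally selects a premise. By Lemma~\ref{lem:size} it runs in polynomial time, so the problem is in \PSPACE~\cite{ChaKozSto81}. The same lemmas bound the model.

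Every finite $\sys{GL}$-frame becomes a frame for $\ILWs$ if $S_w$ is the reflexive closure of $R$ on $R[w]$. So $\ILWs$ is conservative over $\sys{GL}$, which is \PSPACE-hard~\cite{ChaRyb03}.\qed
\end{proof}

\begin{theorem}\label{thm:m}
$\ILMz$ is \coNEXP-complete. Moreover, every logic $L$ with $\ILMz\subseteq L\subseteq\ILR$ is \coNEXP-hard.
\end{theorem}

For the upper bound, guess a derivation in $\CM$ and check it. By Theorem~\ref{thm:adequacy} and Lemma~\ref{lem:size}, this decides consistency in nondeterministic time $2^{O(n^2)}$. The rest of the section proves the lower bound.

\subsection{Colourings as words}

We reduce from \emph{succinct 3-colourability}, which is \NEXP-complete~\cite{PapYan86}. The input is a Boolean circuit computing the edge relation of a graph on $\{0,1\}^{m-1}$, and the question is whether this graph is 3-colourable.

Our letters are a placeholder $\ast$, a blank $\#$, three colours, and brackets $0_t,1_t$ for $1\leq t\leq m$. Writing $\overline\omega$ for the reverse of a word $\omega$, put
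\[
\omega_0=\ast,\qquad\omega_t=0_t\;\overline{\omega_{t-1}}\;0_t\;1_t\;\overline{\omega_{t-1}}\;1_t.
\]
Each placeholder in $\omega_m$ has an \emph{address} $a=a_m\cdots a_1\in\{0,1\}^m$, where $a_t$ tells which pair of brackets of index $t$ encloses it. For a map $f$ from addresses to colours, let $\omega[f]$ be $\omega_m$ with the placeholder at each address $a$ replaced by $f(a)$. For a colour $\kappa$, let
\[
P(a,\kappa)=(a_m)_m\cdots(a_1)_1\;\kappa\;(a_1)_1\cdots(a_m)_m.
\]
By \emph{subword} we mean a subsequence, not necessarily contiguous. In a copy of $\omega_t$ or $\overline{\omega_t}$, each bracket of index $t$ occurs exactly twice. So, by induction on $t$, the word $P(a,\kappa)$ is a subword of $\omega[f]$ iff $f(a)=\kappa$.

Take variables $p_1,\dots,p_\ell$ such that each valuation $\pi\in\{0,1\}^\ell$ codes two vertices $a,b$, two colours $\kappa,\kappa'$, and a value for each gate of the circuit. Let $E$ be a Boolean formula saying that the gate values are correct for the input $(a,b)$, and that either $a=b$ and $\kappa\neq\kappa'$, or the output is $1$ and $\kappa=\kappa'$. Let
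\[
P_\pi=P(0a,\kappa)\,P(1b,\kappa').
\]
This word has length $r=4m+2$, and its consecutive letters differ. It is a subword of $\omega[f]$ iff $f(0a)=\kappa$ and $f(1b)=\kappa'$. Call $f$ \emph{proper} if $P_\pi$ is not a subword of $\omega[f]$ for any $\pi$ satisfying $E$. This says that $f(0a)=f(1a)$ for all $a$ and that $a\mapsto f(0a)$ is a 3-colouring. So the graph is 3-colourable iff a proper $f$ exists.

Finally, let $e_{k,\lambda}$ be a Boolean formula that holds under $\pi$ iff the $k$-th letter of $P_\pi$ is $\lambda$.

\subsection{The formula}

We describe $\omega_m$ in \emph{stages} $0,\dots,N$, where $N=4m+1$. Stage $s$ belongs to \emph{level} $\lceil s/4\rceil$ and begins with a \emph{head} letter $\lambda_s$:
\[
\lambda_0=\ast,\qquad\lambda_{4t-3}=\lambda_{4t-2}=0_t,\qquad\lambda_{4t-1}=\lambda_{4t}=1_t,\qquad\lambda_N=\#.
\]
An even stage consists of its head alone. An odd stage continues with a reversed copy of the preceding level, and we say that it \emph{copies} the stages of that level. Thus level $t\leq m$ spells $\omega_t$. In stage $N$, placeholders are replaced by colours.

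We use variables $q_{s,\lambda}$ and $d_s$ for all stages $s$ and letters $\lambda$, and further variables $d$, $o_0,\dots,o_\ell$ and $g_1,\dots,g_r$. Put $g_0=\top$, $h_s=q_{s,\lambda_s}$ for $s\leq N$, and $h_{N+1}=o_0$. Let $Q_{s,\lambda}=q_{s,\lambda}$, except that $Q_{N,\ast}$ is the disjunction of the $q_{N,\kappa}$ over the colours $\kappa$. Consider the following formulae.
\begin{enumerate}
\item[(A1)] $q_{s,\lambda}\imp\Diamond d_s\land\Diamond h_{s+1}$.
\item[(A2)] $q_{s,\lambda}\imp d_{s'}\rhd Q_{s',\lambda}$, whenever stage $s'$ copies stage $s$.
\item[(A3)] $o_{i-1}\imp\Diamond(o_i\land\Box p_i)\land\Diamond(o_i\land\Box\neg p_i)$ for $1\leq i\leq\ell$, and $o_\ell\imp\Diamond d$.
\item[(A4)] $q_{N,\lambda}\imp d\rhd\bigl(\Diamond d\land\bigwedge_{k=1}^r(\Box g_{k-1}\land\Box e_{k,\lambda}\imp\Box g_k)\bigr)$, for $\lambda\neq\#$.
\item[(A5)] $\neg(d\land g_r\land E)$.
\end{enumerate}
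Let $\chi=\Diamond h_0\land\Box\alpha$, where $\alpha$ is the conjunction of all instances of (A1)--(A5). It is computable in polynomial time. Item (A3) is the usual binary tree of valuations~\cite{Lad77}, and (A4) searches for $P_\pi$ while storing its progress in boxed formulae.

\begin{lemma}\label{lem:hard1}
If $\chi$ is $\ILMz$-consistent, then a proper $f$ exists.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:adequacy} and Lemma~\ref{lem:model}, $\chi$ holds at a world $\rho$ of a cone model with (CM$_0$). All worlds chosen below are in $R[\rho]$, and so force $\alpha$. A \emph{chain} is a sequence of worlds whose successor sets weakly decrease.

If $u\Vdash d'\rhd B$ and $x\in R[u]$ forces $\Diamond d'$, then (CM$_0$) gives a $B$-world $y\in R[u]$ with $R[y]\subseteq R[x]$. We iterate this observation. Let $u_H,\dots,u_1$ be a chain with $u_i\Vdash d'\rhd B_i$, where all $B_i$-worlds in $R[\rho]$ force $\Diamond d'$. Let $x\in R[u_1]$ force $\Diamond d'$. As $R[u_i]\subseteq R[u_{i+1}]$, we obtain a chain $x=y_0,y_1,\dots,y_H$ with $y_i\in R[u_i]$ and $y_i\Vdash B_i$ for $i\geq1$. We call this a \emph{pass}.

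Build one chain, stage by stage, starting from an $h_0$-world. By (A1), its last world has a successor forcing the next head variable, and we append that successor. It is a successor of all earlier worlds of the chain. In an odd stage, we continue with a pass over the preceding level, using (A1) and (A2). In the end, the worlds of stage $N$ after the head spell $\overline{\omega[f]}$ for some $f$. Call them $u_H,\dots,u_1$, so that $u_i$ carries the $i$-th letter of $\omega[f]$.

Let $P_\pi$ be a subword of $\omega[f]$. By (A1) and (A3), some $x\in R[u_1]$ forces $\Diamond d$ and has only successors that agree with $\pi$. Use (A4) for a pass $x=y_0,\dots,y_H$. We claim that $y_i\Vdash\Box g_k$ whenever the first $k$ letters of $P_\pi$ form a subword of the first $i$ letters of $\omega[f]$. This is trivial for $k=0$. Otherwise, let the $k$-th letter $\lambda$ be matched at position $i'\leq i$. By induction $y_{i'-1}\Vdash\Box g_{k-1}$. So $y_{i'}$ forces $\Box g_{k-1}$ and $\Box e_{k,\lambda}$, hence $\Box g_k$, and so does $y_i$.

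Thus $y_H\Vdash\Box g_r\land\Diamond d$. Some successor of $y_H$ forces $d\land g_r$ and agrees with $\pi$. By (A5), $\pi$ does not satisfy $E$. Hence $f$ is proper.\qed
\end{proof}

\begin{lemma}\label{lem:hard2}
If a proper $f$ exists, then $\chi$ is $\ILR$-consistent.
\end{lemma}
\begin{proof}
We build a cone model with (CR). Let $H$ be the length of $\omega[f]$. Let $k(\pi,i)$ be the length of the longest prefix of $P_\pi$ that is a subword of the first $i$ letters of $\omega[f]$. Below, $\pi$ ranges over valuations and $1\leq i\leq H$. Each world forces only the variables listed for it.
\begin{itemize}
\item A root $\rho$.
\item \emph{Main worlds}, one for each position in the stages $0,\dots,N$, ordered as these positions are. In stage $N$ the placeholders are coloured by $f$. A world of stage $s$ with letter $\lambda$ forces $q_{s,\lambda}$. The last $H$ of them are called $u_H,\dots,u_1$.
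\item The binary strings $\sigma$ of length at most $\ell$, forcing $o_{|\sigma|}$ and the $p_l$ with $\sigma_l=1$.
\item Worlds $y_{\pi,i}$.
\item \emph{End worlds} $z_s$ and $z_{\pi,i}$. The world $z_s$ forces $d_s$. The world $z_{\pi,i}$ forces $d$, the $p_l$ true under $\pi$, and the $g_k$ with $k\leq k(\pi,i)$.
\end{itemize}
The root sees all other worlds. A main world $x$ sees:
\begin{itemize}
\item every later head, and every copy whose original is $x$ or comes after $x$;
\item every $z_s$ such that the stage of $x$ is at most $s$;
\item every $y_{\pi,i}$ such that $u_i$ is $x$ or comes after $x$;
\item all strings $\sigma$ and all $z_{\pi,i}$.
\end{itemize}
A string $\sigma$ sees its proper extensions, and all $z_{\pi,i}$ with $\sigma$ a prefix of $\pi$. The world $y_{\pi,i}$ sees the $z_{\pi,i'}$ with $i'\geq i$. End worlds see nothing. A main world sees no earlier main world, and the successor sets of main worlds decrease along their order. It follows that $R$ is transitive and irreflexive. Clearly $\rho\Vdash\Diamond h_0$, and (A1) and (A3) hold everywhere. So does (A5), as $f$ is proper.

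\smallskip\noindent\textbf{Claim.} Suppose (A2) or (A4) requires $u$ to force $d'\rhd B$, and $x\in\{u\}\cup R[u]$ forces $\Diamond d'$. Then some $B$-world $y\in R[u]$, not an end world, has $R[y]\subseteq R[x]$. (The truth of these formulae $B$ depends only on $R$ and the valuation.)

For (A2), let $y$ be the copy of $u$ in stage $s'$. The world $x$ is a main world of stage at most $s'$. If it is in stage $s'$, it is the head, or its original is $u$ or comes after $u$. In all cases $x$ is $y$ or comes before $y$, as required.

For (A4), let $u=u_i$, with letter $\lambda$. Then $x$ is $u$, a string $\sigma$, or some $y_{\pi,i'}$ with $i'\leq i$. Take $y=y_{\pi,i}$, where $\pi$ is arbitrary in the first case and has $\sigma$ as a prefix in the second. Then $R[y]\subseteq R[x]$ and $y\Vdash\Diamond d$. Also $y\Vdash\Box g_k$ iff $k\leq k(\pi,i)$. Suppose that $k-1\leq k(\pi,i)$ and that the $k$-th letter of $P_\pi$ is $\lambda$. Since consecutive letters of $P_\pi$ differ, a match of its first $k-1$ letters within the first $i$ positions does not use position $i$. So it extends, and $k\leq k(\pi,i)$. This proves the claim.

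\smallskip
Define the cones by recursion along the converse of $R$. The family $\cones_w$ consists of $R[w]$ and, for all $x\in R[w]$ and $Y\in\cones_x$, the set
\[
Y^w=Y\cup\{y\in R[w]:y\text{ is not an end world and }R[y]\subseteq Y\}.
\]
We have $R[Y^w]\subseteq Y$, so these are $R$-closed subsets of $R[w]$. For (CR), let $x\in X\in\cones_w$ and $Y\in\cones_x$, and take $X'=Y^w$. Only $X'\subseteq X$ needs an argument, and only when $X=Y_0^w$. In that case $Y\subseteq R[x]\subseteq Y_0$, so $Y^w\subseteq Y_0^w$.

By induction on the definition, every end world $z$ in a cone $Y\in\cones_{x_0}$ satisfies $z\in R[x]\subseteq Y$ for some $x\in\{x_0\}\cup R[x_0]$. Now let $u$ and $d'\rhd B$ be as in the claim, and let $X\in\cones_u$ contain a $d'$-world $z$. If $X=R[u]$, the claim with $x=u$ gives a $B$-world in $X$. If $X=Y^u$, then $z\in Y$, as $z$ is an end world. So $z\in R[x]\subseteq Y$ for some $x\in R[u]$, and the claim gives a $B$-world in $Y^u$. Hence (A2) and (A4) hold everywhere and $\rho\Vdash\chi$. We conclude by Lemma~\ref{lem:conesound}.\qed
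\end{proof}

\begin{proof}[of Theorem~\ref{thm:m}]
The upper bound was shown above. If $\ILMz\subseteq L\subseteq\ILR$, then by Lemmas~\ref{lem:hard1} and~\ref{lem:hard2} we have $\neg\chi\in L$ iff the graph is not 3-colourable.\qed
\end{proof}

The reduction uses exactly what $\sys{W}$ forbids. Every witness for $d_{s'}\rhd Q_{s',\lambda}$ forces $\Diamond d_{s'}$ again, so the diagonal formula $\Box\neg d_{s'}$ is never available.

\section{Finite Veltman frames do not suffice for $\ILMz$}\label{sec:fmp}

In Lemma~\ref{lem:model}, we obtained a Veltman model only from derivations in $\CW$. This restriction is necessary.

\begin{theorem}\label{thm:nofmp}
Some formula is valid on all finite Veltman frames validating $\ILMz$, but is not a theorem of $\ILMz$.
\end{theorem}
\begin{proof}
We show this for $\neg\psi$, where $\psi$ is the conjunction of
\begin{gather*}
\Diamond p,\qquad d\rhd p,\qquad d\rhd q,\qquad\Box(p\lor q\imp\Diamond d),\\
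\Box\bigl(p\imp\neg(\Diamond a\rhd e)\land(a\rhd e\lor\Diamond\Diamond\top)\bigr),\qquad
\Box\bigl(q\imp a\rhd\Diamond a\land\Box\Box\bot\bigr).
\end{gather*}

Suppose that $\rho\Vdash\psi$ in a finite Veltman model with~\eqref{eq:m0}. As before, if $u\Vdash A\rhd B$ and $x\in R[u]$ forces $\Diamond A$, then some $B$-world $y\in R[u]$ has $R[y]\subseteq R[x]$. Among the worlds of $R[\rho]$ forcing $p\lor q$, choose one with a minimal successor set. Applying the observation to $d\rhd p$ and $d\rhd q$, we get $w,w'\in R[\rho]$ with $w\Vdash p$, $w'\Vdash q$ and $R[w]=R[w']$.

Some $x_0\in R[w]$ forces $\Diamond a$ and has no $S_w$-successor forcing $e$. The observation at $w'$ gives $x\in R[w']=R[w]$ with $x\Vdash\Diamond a\land\Box\Box\bot$ and $R[x]\subseteq R[x_0]$. Take an $a$-world $y\in R[x]$, and then $y'$ with $yS_wy'$ and $y'\Vdash e\lor\Diamond\Diamond\top$. As $x_0S_wyS_wy'$, the world $y'$ does not force $e$. By~\eqref{eq:m0} we have $R[y']\subseteq R[x]$, so $y'\Vdash\Box\Box\bot$. This is a contradiction.

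It remains to give a cone model of $\psi$ with (CM$_0$). The worlds $y,y_2,v,z$ have no successors, and
\begin{gather*}
R[y_1]=\{y_2\},\qquad R[x]=\{y\},\qquad R[x_0]=\{y,y_1,y_2\},\\
R[w]=R[w']=\{x_0,x,y,y_1,y_2,v,z\},\qquad R[\rho]=R[w]\cup\{w,w'\}.
\end{gather*}
The variables $p,q,d,a,e$ hold exactly at $w,w',z,y,v$, respectively. Every world $u$ has the cones $R[u]$ and $\emptyset$, and also $R[y_1]$ if $y_1\in R[u]$. The only further cones are the following.
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\text{world} & \text{cone used at }x_0 & \text{cone used at }x\\ \hline
\rho & R[x_0] & R[x]\\
w & R[x_0]\cup\{x_0\} & \{y,v\}\\
w' & R[x_0]\cup\{x\} & \{y,x\}
\end{array}
\]
The table gives the cone $X'$ required by (CM$_0$) at $x_0$ and at $x$. At $y_1$ take $R[y_1]$, at worlds without successors take $\emptyset$, and at $w,w'$ take $R[\rho]$.

The only cone of $\rho$ containing $z$ is $R[\rho]$, which contains $w$ and $w'$. Every cone of $w'$ containing $y$ contains $x$, which forces $\Diamond a\land\Box\Box\bot$. Every cone of $w$ containing $y$ contains $v$ or $x_0$, and $x_0\Vdash\Diamond\Diamond\top$. Finally, the cone $R[x_0]\cup\{x_0\}$ refutes $\Diamond a\rhd e$ at $w$. So $\rho\Vdash\psi$, and $\neg\psi$ is not a theorem by Lemma~\ref{lem:conesound}.\qed
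\end{proof}

\section{Conclusion}

We gave strongly terminating refutation calculi for $\ILWs$ and $\ILMz$, and used them to determine the complexity of both logics. The gap between the two comes from one feature of the rules. With $\sys{W}$, the left rule always gains a diagonal formula, as it does in~\cite{ShiGieGorIem23}, and search has linear depth. Without it, search must sweep through a list whose length may double each time the horizon shrinks. Theorem~\ref{thm:m} shows that the resulting bound is optimal as a complexity class, and Theorem~\ref{thm:nofmp} shows that $\ILMz$ needs infinite Veltman frames.

For $\ILR$ we have only a lower bound. Condition (CR) refines cones that are themselves refinements, so horizons no longer decrease along a branch and another measure is needed. We leave open the exact complexity of $\ILR$ and of $\ILR+\sys{W}$. It would also be interesting to turn $\CW$ into a calculus for provability with a syntactic proof of cut-elimination.

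\end{document}
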